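\documentclass[12pt,centertags]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb,esint,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem*{ThmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\dvh}{\dv_{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
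\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\inp}[2]{\langle #1,#2\rangle}

\title[Regularity without uniform ellipticity]{$C^{1,\alpha}$-Regularity on the Heisenberg Group without uniform ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove gradient regularity for bounded weak solutions of quasilinear equations with H\"older coefficients and Orlicz growth in the Heisenberg Group, outside the uniformly elliptic range. Neither the upper half of Lieberman's condition nor the upper ellipticity bound is needed for large gradients. The growth may be arbitrarily fast, and the Lipschitz estimate does not depend on the growth function. For radial equations the lower half can be removed instead, which allows growth arbitrarily close to linear. A counterexample shows that the two halves cannot both be removed.
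\end{abstract}

\maketitle

\section{Introduction}

Gradient regularity for quasilinear equations in the Heisenberg Group $\hh^n$ goes back to Capogna \cite{Cap}, who treated quadratic growth. The $p$-Laplacian was settled by Zhong \cite{Zhong} and Mukherjee--Zhong \cite{MZ}. Later developments include vector fields of step two \cite{CM} and Dini continuous coefficients \cite{MS}; see also the survey \cite{CCZ}. All of these results concern operators whose linearization has comparable eigenvalues.

The purpose of this paper is to remove that restriction. We study
\begin{equation}\label{eq}
\dvh A(x,u,\X u)+B(x,u,\X u)=0
\end{equation}
in a domain $\Om\subset\hh^n$, $n\ge1$, where $\X$ and $\dvh$ are the horizontal gradient and divergence. The function $B$ is Borel, and $A(x,z,\cdot)$ is continuous on $\R^{2n}$ and $C^1$ away from the origin, with $D_pA$ symmetric. Growth is measured by a \emph{structure function}, by which we mean any continuous non-decreasing $g:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$, normalised by $g(1)=1$. A weak solution is a distributional solution $u\in HW^{1,1}_\loc(\Om)$ with $|\X u|\,g(|\X u|)\in L^1_\loc(\Om)$. Given $L\ge1$, $\alpha\in(0,1]$ and $M_0>0$, we assume that
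\begin{equation}\label{str0}
\begin{aligned}
|A(x,z,p)-A(y,w,p)|&\le L\big(1+g(|p|)\big)\big(d(x,y)^\alpha+|z-w|^\alpha\big),\\
|B(x,z,p)|&\le L\big(1+g(|p|)\big)(1+|p|)
\end{aligned}
\end{equation}
for $x,y\in\Om$, $z,w\in[-M_0,M_0]$ and $p\in\R^{2n}$. Here $d$ is the Carnot--Carath\'eodory metric. Locally, using the Euclidean metric instead would only change $\alpha$ and $L$.

The usual hypothesis on $g$ is the condition of Lieberman \cite{Lieb},
\begin{equation}\label{lieb}
0<\delta\le\frac{tg'(t)}{g(t)}\le g_0,
\end{equation}
which confines $g$ between two powers. Under it, Mukherjee proved the following theorem \cite[Theorem 1.2]{Muk}, building on \cite{Muk0}.

\begin{ThmA}
Let $g$ be $C^1$ and satisfy \eqref{lieb} for all $t>0$. Suppose that \eqref{str0} holds, that $|B|\le L(1+g(|p|))|p|$, and that the eigenvalues of $D_pA$ lie between $g(|p|)/|p|$ and $Lg(|p|)/|p|$. Then weak solutions of \eqref{eq} with $|u|\le M_0$ belong to $C^{1,\beta}_\loc(\Om)$ for some $\beta>0$.
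\end{ThmA}

In our first result we discard \eqref{lieb} and the upper bound on $D_pA$. We keep only the following structure condition, which the hypotheses of Theorem A imply after enlarging $L$:
\begin{equation}\label{str1}
\begin{gathered}
\inp{D_pA(x,z,p)\xi}{\xi}\ge\frac{g(|p|)}{L|p|}\,|\xi|^2,\\
L^{-1}g(|p|)\le|A(x,z,p)-A(x,z,0)|\le Lg(|p|).
\end{gathered}
\end{equation}

\begin{Thm}\label{thm1}
Let $g$ be any structure function, let \eqref{str0} and \eqref{str1} hold, and let $u$ be a weak solution of \eqref{eq} with $|u|\le M_0$. Then for every $\Om'\subset\subset\Om$,
\begin{equation}\label{lip}
\|\X u\|_{L^\infty(\Om')}\le C\big(n,L,\alpha,M_0,\dist(\Om',\partial\Om)\big),
\end{equation}
where the constant is independent of $g$. Suppose further that $g\in C^1(0,\infty)$, that \eqref{lieb} holds for $0<t\le1$, and that for each $M$ there is $L_M$ with
\begin{equation}\label{local}
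|D_pA(x,z,p)|\le L_M\,g(|p|)/|p|\quad\text{for }0<|p|\le M.
\end{equation}
Then $\X u\in C^{0,\beta}(\Om',\R^{2n})$ for some $\beta>0$.
\end{Thm}

For the field $g(|p|)p/|p|$, condition \eqref{str1} is just the lower half of \eqref{lieb}. Thus exponentials, iterated exponentials and functions with arbitrarily steep portions are all allowed. Taking $g(t)=t^{m-1}$ and rescaling, we also find that $m$-harmonic functions satisfy $\sup_{B_{r/2}}|\X u|\le c(n)\,r^{-1}\osc_{B_r}u$ with one constant for all $2\le m<\infty$.

It is natural to ask whether \eqref{lieb} can be dropped altogether for large $t$. We examine this for radial equations,
\begin{equation}\label{str2}
A(x,z,p)=A(x,z,0)+a(x,z)\,g(|p|)\frac{p}{|p|},\qquad L^{-1}\le a\le L,
\end{equation}
under the condition
\begin{equation}\label{div}
\int_1^\infty\min\Big\{\frac{g'(t)}{g(t)},\frac1t\Big\}\,dt=\infty .
\end{equation}
If $g$ is unbounded, then \emph{either} half of \eqref{lieb} implies \eqref{div}. In particular, \eqref{div} holds for $\log(1+t)$ and all its iterates. It also holds for many functions for which both halves fail.

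\begin{Thm}\label{thm2}
Let $g\in C^1(0,\infty)$ be a structure function with $g'>0$, which satisfies \eqref{div}, and \eqref{lieb} for $0<t\le1$. Let \eqref{str0} and \eqref{str2} hold, and let $u$ be a weak solution of \eqref{eq} with $|u|\le M_0$. Assume one of the following:
\begin{enumerate}
\item[(a)] $A$ does not depend on $z$, and $|B(x,z,p)|\le L(1+g(|p|))(1+|p|)^{1-\alpha}$;
\item[(b)] $u$ is locally H\"older continuous.
\end{enumerate}
Then for every $\Om'\subset\subset\Om$ there is $\beta>0$ such that $\X u\in C^{0,\beta}(\Om',\R^{2n})$.
\end{Thm}

Without \eqref{div} the answer is negative, even for quadratic growth.

\begin{Thm}\label{thm3}
There is $g\in C^1([0,\infty))$ with $g'>0$, $g(t)=t$ on $[0,1]$ and $t/2\le g(t)\le3t$, and there is a vector field $A_0$ of class $C^{0,\alpha}$ for every $\alpha<1$, such that
$$\dvh\Big(g(|\X u|)\frac{\X u}{|\X u|}+A_0(x)\Big)=0$$
has a bounded weak solution in $B_1$ whose horizontal gradient is not locally bounded.
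\end{Thm}

We know of no earlier gradient bound in $\hh^n$ for exponential or nearly linear growth. In Euclidean spaces, fast growth with differentiable coefficients is treated in \cite{Mar,DM1}. Nonuniformly elliptic Schauder theory is due to De Filippis--Mingione \cite{DM2,DM4}, and the nearly linear case is studied in \cite{DM3,DDH}.

We follow Zhong \cite{Zhong} in weighting the horizontal Caccioppoli inequality with a function of the vertical derivative $Tu$, and we truncate the gradient in the spirit of \cite{MZ,Muk}. The standard Caccioppoli inequality for $Tu$ needs an upper bound on $D_pA$. The main new step, Lemma \ref{lem:vert}, avoids it by expressing the vertical derivative of the flux through its horizontal derivatives. We then use De Giorgi's method on shrinking balls, as in \cite{KM} and, for gradients, \cite{DM2}. The iteration takes place in a single range of levels on which $g$ is well behaved, selected as in Borel's growth lemma. Theorem A is used only at the end, to pass from a bounded gradient to a H\"older continuous one.

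Section \ref{sec:pre} contains notation and algebraic inequalities, and Section \ref{sec:hol} contains estimates for the solution itself. The homogeneous equation is studied in Section \ref{sec:hom}. The three theorems are proved in Section \ref{sec:main}, and an approximation lemma is deferred to the Appendix.

\section{Preliminaries}\label{sec:pre}

Repeated indices are summed from $1$ to $2n$, and $c\ge1$ denotes a constant that may change from line to line.

\subsection{Heisenberg Group}
We write points of $\hh^n$ as $x=(x',x_{2n+1})$. Let $J$ be the antisymmetric orthogonal matrix with $(Jx')_i=x_{n+i}$ and $(Jx')_{n+i}=-x_i$ for $i\le n$. The group law is $xy=(x'+y',\,x_{2n+1}+y_{2n+1}+\frac12\inp{x'}{Jy'})$, and the dilations are $\delta_rx=(rx',r^2x_{2n+1})$. We set
$$T=\partial_{2n+1},\qquad X_i=\partial_i-\tfrac12(Jx')_iT,\qquad\text{so that}\quad[X_i,X_j]=J_{ij}T,$$
and $\X=(X_1,\dots,X_{2n})$, $\dvh\sigma=X_i\sigma_i$. For $e,y'\in\R^{2n}$ and $s\in\R$, the right invariant field
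\begin{equation}\label{right}
R=e_lX_l+\ell\,T,\qquad\ell(x)=s+\inp{e}{J(x'-y')},
\end{equation}
commutes with every $X_i$. Balls and H\"older spaces refer to the metric $d$. We have $|B_r|=|B_1|r^Q$ with $Q=2n+2$, and
\begin{equation}\label{shift}
d(hx,x)\le c\sqrt\rho\quad\text{for }x\in B_1(0),\ h\in B_\rho(0),\ \rho\le1.
\end{equation}

The space $HW^{1,s}$ consists of the $w\in L^s$ with $\X w\in L^s$. We use the $(1,1)$-Poincar\'e inequality on balls and the Sobolev inequality (see \cite{HK}), the latter in the form
\begin{equation}\label{sob}
\int|w|\le c\,|\{w\ne0\}|^{1/Q}\int|\X w|\quad\text{for compactly supported }w.
\end{equation}
The mollification of $w$ is $w_\rho(x)=\int\kappa_\rho(h)w(hx)\,dh$, where $\kappa_\rho\le c\rho^{-Q}$ is a smooth probability density on $B_\rho(0)$. It satisfies $\X w_\rho=(\X w)_\rho$.

We also need the following \emph{absorption lemma} \cite[Lemma 6.1]{Giu}. If $\phi\ge0$ is bounded and $\phi(r')\le\frac12\phi(r)+K(r-r')^{-m}+K'$ whenever $r_1\le r'<r\le r_2$, then $\phi(r_1)\le c(m)\big(K(r_2-r_1)^{-m}+K'\big)$.

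\subsection{Orlicz growth}
For a structure function $g$ we put
$$E(t)=tg(t),\qquad F(t)=g(t)/t,\qquad G(t)=\int_0^tg(s)\,ds.$$
Monotonicity of $g$ alone gives
\begin{equation}\label{young}
sg(t)\le E(t)+G(s),\qquad G\le E,\qquad cE(t)\le E(ct)\ \text{ for }c\ge1.
\end{equation}

Suppose that $\dvh\sigma+b=0$ in distributions, where $b\in L^1$, $|\sigma|\le c(1+g(|\X u|))$ and $E(|\X u|)\in L^1$. Then we may test with any bounded, compactly supported $\varphi\in HW^{1,1}$ such that $G(\eps|\X\varphi|)\in L^1$ for some $\eps>0$. Indeed, by \eqref{young} and Jensen's inequality, $\eps|\sigma||\X\varphi_\rho|\le c\big(1+E(|\X u|)+(G(\eps|\X\varphi|))_\rho\big)$, so we can let $\rho\to0$. This justifies all the test functions used in Sections \ref{sec:hol} and \ref{sec:main}.

\begin{Def}
Let $\A=Df$, where $f\in C^1(\R^{2n})\cap C^2(\R^{2n}\setminus\{0\})$ is convex, $f(0)=0$ and $\A(0)=0$. We say that $\A$ is of \emph{type I} if it satisfies \eqref{str1}, and then we put $\mu(t)=\log t$. We say that $\A$ is of \emph{type II} if $\A(p)=g(|p|)p/|p|$ with $g\in C^1(0,\infty)$ unbounded and $g'>0$, and then we put
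$$\mu(t)=\int_1^t\min\{g'(s)/g(s),1/s\}\,ds.$$
In both cases we write
$$\cD(p,\xi)=\inp{\A(p)-\A(\xi)}{p-\xi},\qquad\cB(\xi,p)=f(p)-f(\xi)-\inp{\A(\xi)}{p-\xi}.$$
\end{Def}

If $\mu(t)-\mu(s)\ge\tau>0$, then $t\ge e^\tau s$, and for type II also $g(t)\ge e^\tau g(s)$.

\begin{Lem}\label{lem:alg}
Let $\A$ be of type I or II. The following hold with $c=c(L)$.
\begin{enumerate}
\item If $k>0$, $0<\tau\le1$, $|\xi|\le k$ and $\mu(|p|)\ge\mu(k)+\tau$, then
$$c\,\cD(p,\xi)\ge\tau^3E(|p|),\qquad c\min\{\cB(\xi,p),\cB(p,\xi)\}\ge\tau^4E(k).$$
\item $c\inp{\A(p)}{p}\ge E(|p|)$ and $cf(p)\ge G(|p|)$.
\item For type I, $g(s)\le c(s/t)^\lambda g(t)$ whenever $s\le t$, where $\lambda=L^{-2}$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $t=|p|$. For type II we have $\cD\ge(g(t)-g(|\xi|))(t-|\xi|)\ge(1-e^{-\tau})^2E(t)$. For type I we have $|\xi|\le(1-\tau/2)t$. Put $s=(1-\tau/4)t$ and $\xi'=\xi+\frac{\tau t}4\A(p)/|\A(p)|$, so that $|\xi'|\le s$. Monotonicity gives $\inp{\A(p)}{p-\xi'}\ge\inp{\A(\xi')}{p-\xi'}\ge-2Ltg(s)$, and hence
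$$\cD(p,\xi)\ge\frac\tau{4L}E(t)-4Ltg(s).$$
Integrating the ellipticity bound over the part of $[\xi,p]$ within distance $\tau t/4$ of $p$, we also get $\cD(p,\xi)\ge\tau^2tg(s)/(8L)$. Eliminating $g(s)$ proves the bound for $\cD$.

Next choose points $p_0,\dots,p_3$, in this order on $[\xi,p]$, with $\mu(|p_i|)=\mu(k)+i\tau/3$. Consecutive points are at least $k\tau/3$ apart. Between $p_1$ and $p_2$, the slope of $f$ along the segment increases by $\cD(p_2,p_1)/|p_2-p_1|\ge\tau^3g(k)/c$. Integrating over $[p_2,p_3]$ and over $[p_0,p_1]$ gives the two bounds for $\cB$. Assertion (2) follows from (1) with $\xi=0$ for type I, and is obvious for type II.

Finally, \eqref{str1} implies $\Gamma(t):=\int_0^tF\le L^2g(t)$. Hence $\Gamma(t)/t^\lambda$ is non-decreasing, and $g(s)\le\Gamma(es)\le L^2(es/t)^\lambda g(t)$ if $es\le t$. For $es>t$, assertion (3) is trivial.
\end{proof}

\section{H\"older continuity of weak solutions}\label{sec:hol}

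We need De Giorgi's estimates with constants that do not involve $g$. To obtain them we subtract the cut-off function from the solution, rather than multiplying by it.

\begin{Lem}\label{lem:dg}
Let $u\in HW^{1,1}(B_r)$ be bounded, and let $t=|\X u|$ satisfy $E(t)\in L^1(B_r)$. Suppose that $\dvh\sigma+b=0$, where for some $\Lambda\ge1$,
$$\inp\sigma{\X u}\ge\Lambda^{-1}E(t)-\Lambda,\qquad|\sigma|\le\Lambda(1+g(t)),\qquad|b|\osc_{B_r}u\le\Lambda(1+E(t)).$$
Then, with $c=c(n,\Lambda)$,
\begin{equation}\label{dg}
\fint_{B_{r/2}}E(t)\le E\Big(c+\frac cr\osc_{B_r}u\Big),\qquad\osc_{B_{r/2}}u\le cr\fint_{B_r}(1+t).
\end{equation}
If $g$ satisfies Lemma \ref{lem:alg}(3), then also $\osc_{B_{r/4}}u\le\theta\osc_{B_r}u+cr$, where $\theta<1$ and $c$ depend only on $n,\Lambda,L$.
\end{Lem}

\begin{proof}
Let $o=\osc_{B_r}u>0$, $a\ge\inf_{B_r}u$ and $r/2\le r'<r''\le r$. Take a cut-off function $\eta$ between $B_{r'}$ and $B_{r''}$ with $|\X\eta|\le2/(r''-r')$. In $B_{r''}$ put
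$$S=\sup_{B_{r''}}(u-a)^+,\qquad w=u-a-S(1-\eta),\qquad K=1+\frac S{r''-r'}.$$
For $s\ge0$ we test with $\exp(\kappa(w-s)^+)-1$, where $\kappa=2\Lambda^2/o$. This gives
$$\int_{\{w>s\}}e^{\kappa(w-s)}\big(\inp\sigma{\X w}-|b|/\kappa\big)\le0.$$
By \eqref{young}, the bracket is at least $E(t)/(4\Lambda)-E(cK)$. The exponential lies between $1$ and $c$. Therefore
\begin{equation}\label{dg1}
\int_{\{w>s\}}E(t)\le E(cK)\,|\{w>s\}|.
\end{equation}
The choice $a=\inf u$, $s=0$ yields the first estimate in \eqref{dg}.

Since $t\le k+kE(t)/E(k)$ for every $k>0$, \eqref{dg1} implies $\int_{\{w>s\}}|\X w|\le cK|\{w>s\}|$. By \eqref{sob}, the function $y(s)=\int(w-s)^+$ satisfies $y\le cK(-y')^{1+1/Q}$. Integrating this inequality, we obtain
$$\sup w\le cK^{\frac Q{Q+1}}y(0)^{\frac1{Q+1}}\le\tfrac12S+r+c(r''-r')^{-Q}\int_{B_r}(u-a)^+.$$
The absorption lemma now gives
\begin{equation}\label{dg2}
\sup_{B_{r/2}}(u-a)^+\le c\fint_{B_r}(u-a)^++cr.
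\end{equation}
The same holds for $-u$, so the Poincar\'e inequality yields the second estimate in \eqref{dg}.

For the last assertion, let $a_i=\sup_{B_r}u-2^{-i}o$, and let $\pi_i$ be the proportion of $B_{r/2}$ on which $u>a_i$. Changing the sign of $u$ if necessary, we have $\pi_1\le1/2$. Fix a large integer $m$. We may assume $2^{-m}o\ge r$, since otherwise $o\le cr$. By Lemma \ref{lem:alg}(3), $(t/k)^{1+\lambda}\le1+cE(t)/E(k)$, so \eqref{dg1} gives
$$\fint_{B_{r/2}}|\X(u-a_i)^+|^{1+\lambda}\le c(2^{-i}o/r)^{1+\lambda}\quad\text{for }1\le i\le m.$$
The Poincar\'e and H\"older inequalities, applied to the truncation of $u$ between $a_i$ and $a_{i+1}$, yield $\pi_{i+1}^{1+1/\lambda}\le c(\pi_i-\pi_{i+1})$. Hence $\pi_m^{1+1/\lambda}\le c/m$. For $m$ large, \eqref{dg2} on $B_{r/2}$ with $a=a_m$ shows that $\sup_{B_{r/4}}u\le a_{m+1}+cr$, as required.
\end{proof}

In Theorems \ref{thm1} and \ref{thm2}, the lemma applies on balls $B_r(x_0)\subset\subset\Om$ with $r\le1$ to $\sigma=A(x,u,\X u)-A(x_0,0,0)$. This follows from \eqref{str0}, Lemma \ref{lem:alg}(2) and the unboundedness of $g$. In Theorem \ref{thm1}, Lemma \ref{lem:alg}(3) allows us to take $\Lambda=\Lambda(L,M_0)$. In that case $u$ is therefore locally H\"older continuous, with exponent and bounds independent of $g$.

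\section{Boundedness of Horizontal gradient}\label{sec:hom}

In this section we consider the homogeneous equation
\begin{equation}\label{hom}
\dvh\A(\X v)=0\quad\text{in }B_1=B_1(0),
\end{equation}
where $\A$ is of type I or II. We assume that $\A$ is \emph{regular}: it is smooth, the eigenvalues of $D\A$ lie in a compact subset of $(0,\infty)$, and for type II the function $g$ is linear near $0$. No estimate will depend on these qualitative assumptions.

\begin{Def}
Let $0<\tau\le1/2$. A pair of levels $(k,k')$ is \emph{$\tau$-admissible} if
$$1\le k<k'\le2,\qquad g(k')\le L,\qquad\mu(k')-\mu(k)\ge\tau,$$
and, for type II, $g'(s)\ge F(s)/L$ for $0<s\le e^{-1/\tau}$.
\end{Def}

Such a pair can be divided into $m$ consecutive $\tau/m$-admissible pairs. Note that the definition says nothing about $g$ above $k'$. The main result of this section is the following.

\begin{Thm}\label{thm:hom}
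There is $c=c(n,L)$ with the following property. Let $\A$ be regular, let $v\in HW^{1,2}(B_1)$ solve \eqref{hom}, and let $(k,k')$ be $\tau$-admissible. If
$$\cE:=\int_{B_1\cap\{|\X v|>k\}}E(|\X v|)\le\tau^c,$$
then $|\X v|\le k'$ in $B_{1/2}$.
\end{Thm}

In this section $\lesssim$ denotes inequality up to a factor $\tau^{-c}$, with $c=c(n,L)$. In estimates involving two radii $1/2\le r'<r<1$, the factor is $(\tau(r-r'))^{-c}$.

\subsection{Basic identities}
For regular $\A$, every $HW^{1,2}$ solution of \eqref{hom} is smooth in the interior, by Capogna \cite{Cap}; see also \cite[Section 4]{CCZ}. We abbreviate
$$p=\X v,\quad t=|p|,\quad\nu=p/t,\quad q=Tv,\quad\sigma=\A(p),\quad\ba=D\A(p),\quad|\xi|_\ba^2=\inp{\ba\xi}\xi,$$
and we evaluate $g,E,F$ at $t$. Thus $X_ip_l=X_lp_i+J_{il}q$ and $\X q=Tp$. Almost everywhere on $\{p=0\}$, both $q$ and the derivatives of $p$ vanish, and there we interpret terms containing $\nu$ as zero. We set
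$$\cH=\sum_l|X_lp|_\ba^2,\qquad\cT=|Tp|_\ba^2,\qquad\cY=E+\cH+g|q|+Fq^2\one_{\{t<3\}}.$$

\begin{Lem}
For compactly supported Lipschitz functions $\varphi=(\varphi_l)$ and $\zeta$,
\begin{align}
\label{id1}\int X_l\sigma_i\,X_i\varphi_l&=-\int\inp{J\sigma}{T\varphi}=\int\inp{JT\sigma}\varphi,\\
\label{id2}\int\zeta\,\cH&=\int\inp V{\X\zeta}-2\int\zeta\inp{J\sigma}{Tp},
\end{align}
where $V_l=\sigma_l\dvh p-\inp\sigma{X_lp}$.
\end{Lem}

\begin{proof}
We may take $\varphi$ and $\zeta$ smooth. For \eqref{id1}, integrate by parts and use $X_lX_i=X_iX_l+J_{li}T$ together with $X_i\sigma_i=0$. For \eqref{id2}, integrate by parts in $\int\zeta X_l\sigma_iX_lp_i$ and substitute $X_lX_lp_i=X_i\dvh p+2J_{li}Tp_l$. Then integrate by parts in $X_i$.
\end{proof}

For type I, \eqref{str1} and $|q|\le2|\X p|$ give
\begin{equation}\label{typeI}
F(|\X p|^2+q^2)\le c\cH,\quad F|Tp|^2\le c\cT,\quad|V|\le cg|\X p|,\quad\cY\le c(E+\cH).
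\end{equation}
For type II, let $\Pi=I-\nu\otimes\nu$, so that $\ba=g'\nu\otimes\nu+F\Pi$. Then
\begin{equation}\label{typeII}
\begin{gathered}
\cH=E|\X\nu|^2+g'|\X t|^2,\qquad\cT\ge E|T\nu|^2,\\
\inp\nu{\X g}=-g\dvh\nu,\qquad\Pi\X t=qJ\nu+t\,\nu_lX_l\nu,\\
V=E(\dvh\nu)\nu-g\,\Pi\X t=-t\,\ba\X t.
\end{gathered}
\end{equation}
The two identities in the second line are the equation and the commutation rule.

To an admissible pair $(k,k')$ we attach a non-decreasing function $\chi=\chi(t)$, equal to $0$ for $t\le k$ and to $1$ for $t\ge k'$. For type I we take it smooth, with $|\chi'|+|\chi''|\lesssim1$. For type II we take it affine in $g$ between the two levels, so that $d\chi/dg\le1/\tau$. We put $G_\chi(t)=\int_0^tg\chi$, and note that $G_\chi\le E\one_{\{t>k\}}$.

\subsection{The truncation argument}
Fix a $\tau$-admissible pair and radii $1/2\le r'<r<1$. We shall estimate second derivatives on the sets
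$$S(k,N)=\{t>k\}\cup\{|q|>N\},$$
with errors measured by
$$\cR=\int_{B_r\cap\{t>k\}}E^{1/2}(\cY+\cT)^{1/2}.$$
The first lemma replaces the Caccioppoli inequality for $Tv$.

\begin{Lem}\label{lem:vert}
There is $c_1=c_1(n)\ge1$ such that
\begin{align}
\label{v1}\int_{B_{r'}\cap\{|q|>N\}}\cT&\lesssim\int_{B_r\cap S(k,N)}\cY+(1+N)\cR&&\text{for }N\ge0,\\
\label{v2}\int_{B_{r'}\cap S(k',N)}\cT&\lesssim N^{c_1}\Big(\int_{B_r\cap S(k,N)}\cY+\cR\Big)&&\text{for }N\ge1.
\end{align}
\end{Lem}

\begin{proof}
Let $\eta\in C_0^\infty(B_r)$ with $0\le\eta\le1$. Let $R$ be as in \eqref{right}, with $|e|\le1$ and $|\ell|\le1$ on $\supp\eta$. For $a\ge0$ put $w=Rv=\inp ep+\ell q$ and $U=\{|w|>a\}\cap\supp\eta$. We claim that
\begin{equation}\label{v3}
\int_U\eta^4|Rp|_\ba^2\lesssim\int_{U\cup(B_r\cap\{t>k\})}\cY+(1+a)\cR,
\end{equation}
where, here and in the proof of the claim, the constant also contains an absolute power of $1+\|\eta\|_{C^3}$.

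Let $\phi=w-\max\{-a,\min\{w,a\}\}$, so that $\X\phi=\one_{\{|w|>a\}}Rp$. Testing $\dvh R\sigma=0$ with $\eta^4\phi$ gives
$$\int_U\eta^4|Rp|_\ba^2=-\int\phi\,\inp{e_lX_l\sigma+\ell\,T\sigma}{\X\eta^4}.$$
We eliminate $T\sigma$ by using \eqref{id1} with $\varphi=\phi\xi$, where $\xi=\ell J\X\eta^4$. With $M_{il}=e_lX_i\eta^4+X_i\xi_l$, this yields
$$\int_U\eta^4|Rp|_\ba^2=-\int_U\xi_l\inp{\ba X_lp}{Rp}-\int\phi M_{il}X_l\sigma_i=:I_1+I_2.$$
We have $|\xi|+|M|\lesssim\eta^2$, and the first derivatives of $M$ are $\lesssim1$. Since $\ba$ is symmetric, $|I_1|\lesssim\int_U\eta^2\cH^{1/2}|Rp|_\ba$. For type I, integration by parts gives
$$|I_2|\lesssim\int_U\big(\eta^2g|Rp|+g|w|\big)\lesssim\int_U\big(\eta^2E^{1/2}|Rp|_\ba+\cY\big),$$
and \eqref{v3} follows from Young's inequality.

For type II, let $h$ be either $g\chi$ or $g(1-\chi)$. For every compactly supported Lipschitz function $Y$ we have
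\begin{equation}\label{tang}
\Big|\int YX_l(h\nu_i)\Big|\lesssim\int_{\{h\ne0\}}g\big(|\Pi\X Y|+|Y||\X\nu|\big).
\end{equation}
To see this, write $X_l=\Pi_{lm}X_m+\nu_l\nu_mX_m$. Integrate the first part by parts, and for the second use $|\inp\nu{\X h}|\lesssim g|\X\nu|$, which follows from \eqref{typeII}.

Now split $\sigma=g(1-\chi)\nu+g\chi\nu$ in $I_2$. By \eqref{tang}, the contribution of the first summand is
$$\lesssim\int_{U\cap\{t<3\}}\big(\eta^2g|\Pi Rp|+g|w|(1+|\X\nu|)\big)\lesssim\int_U\big(\eta^2E^{1/2}|Rp|_\ba+\cY\big).$$
For the second summand write $\phi=\ell q+\phi_1$. Then $|\phi_1|\le t+a$ and $|\Pi\X\phi_1|\le c(t|\X\nu|+t|T\nu|+|q|)$. By \eqref{tang}, the contribution of $\phi_1$ is $\lesssim(1+a)\cR+\int_{B_r\cap\{t>k\}}g|q|$. Finally, with $m=\ell M_{il}$ and $X_lq=\nu_lTt+tT\nu_l$, we have
$$\int mq\,X_l(g\chi\nu_i)=-\int g\chi\nu_i\big(qX_lm+mt\,T\nu_l\big)+\int G_\chi\,T(m\nu_i\nu_l),$$
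which obeys the same bound. Since $g|q|\le\cY$, the claim \eqref{v3} is proved.

Taking $R=T$ and $a=N$ gives \eqref{v1}. For \eqref{v2} it remains to consider the set $\{t>k',\,|q|\le N\}$. Let $\rho=\tau(r-r')/(8N)$, and cover $B_{r'}$ by $c\rho^{-Q}$ balls $B_\rho(y)$ with $y\in B_{r'}$. Let $e$ run over a $\tau/4$-net of the unit sphere with at most $c\tau^{-2n}$ points. Let $R_\pm$ be the fields \eqref{right} with $s=\pm\rho$, and let $a=k+\tau/4$.

In $B_{2\rho}(y)$ we have $|\ell|N<\tau/4$, so there $\{|R_\pm v|>a\}\subset S(k,N)$. At each point of $B_\rho(y)$ where $t>k'$ and $|q|\le N$, some $e$ satisfies $\inp ep>k+\tau/2$, and then both $R_\pm v>a$. Since $2\rho\,Tp=R_+p-R_-p$, we obtain \eqref{v2} by summing \eqref{v3} over $y$, $e$ and the two signs, with $\eta$ a cut-off function between $B_\rho(y)$ and $B_{2\rho}(y)$.
\end{proof}

The second lemma goes in the opposite direction and gains a negative power of $N$.

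\begin{Lem}\label{lem:hor}
There are $\gamma\in(0,1/2]$ and $N_0\ge1$, depending on $n$ and $L$, such that for $N\ge N_0$,
\begin{equation}\label{h1}
\int_{B_{r'}\cap S(k',2N)}\cY\lesssim N^{-\gamma}\int_{B_r\cap\{|q|>N\}}(\cY+\cT)+N\cR.
\end{equation}
Moreover,
\begin{equation}\label{h2}
\int_{B_{r'}}\cY\lesssim\int_{B_r}E^{1/2}(\cY+\cT)^{1/2}.
\end{equation}
\end{Lem}

\begin{proof}
Let $\eta$ be a smooth cut-off function between $B_{r'}$ and $B_{(r+r')/2}$. Put $\psi=\min\{(|q|/N-1)^+,1\}$. We note that
\begin{equation}\label{low}
E\le cN^{-2}\cY\quad\text{and}\quad g|q|\le cN^{-1}\cY\qquad\text{on }\{t<3,\ |q|>N\}.
\end{equation}

\emph{Type I.} Estimate \eqref{h2} follows from \eqref{id2} with $\zeta=\eta$ and from \eqref{typeI}.

Next take $\zeta=\eta\psi W$ in \eqref{id2}, where $W(t)=(\max\{t,1\}^{-2\gamma}-N^{-\gamma})^+$. We have $|V||\X t|\le ct\cH$ and $t|W'|\le2\gamma(W+N^{-\gamma})$. So, for $\gamma=\gamma(n,L)$ small, the term containing $W'$ is at most $\frac12\int\eta\psi(W+N^{-\gamma})\cH$. The other terms live on $\{t\le\sqrt N,\ |q|>N\}$, where $E\le c\cH/N$. Their integrands are
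$$\lesssim\frac tN\cH^{1/2}\cT^{1/2}+E^{1/2}(\cH+\cT)^{1/2}\lesssim N^{-1/2}(\cH+\cT).$$
For $N\ge N_0$ we have $W\ge1/c$ on $\{t<3\}$. Consequently
\begin{equation}\label{h3}
\int_{\{t<3,\,|q|>2N\}}\eta\,\cH\lesssim N^{-\gamma}\int_{B_r\cap\{|q|>N\}}(\cH+\cT).
\end{equation}

Now use \eqref{id1} with $\varphi=\eta\chi p$. With $P=\chi I+t\chi'\nu\otimes\nu$ we have
$$X_i\varphi_l=\eta P_{lm}X_mp_i+Y_{il},\qquad Y_{il}=\chi p_lX_i\eta+\eta qP_{lm}J_{im},$$
and $P_{lm}\inp{X_l\sigma}{X_mp}\ge\chi\cH$. Hence
\begin{align*}
\int\eta\chi\cH&\le\int\sigma_iX_lY_{il}-\int\inp{J\sigma}{T\varphi}\\
&\lesssim\int_{B_r\cap\{t>k\}}g\big(t+|\X p|+|Tp|\big)+\int_{\{k<t<k'\}}\eta g|q||\X p|.
\end{align*}
The first integral is at most $c\cR$. In the second, the part where $|q|\le2N$ is at most $cN\cR$, and the rest is controlled by \eqref{h3}. Together with \eqref{h3}, \eqref{low} and \eqref{typeI}, this proves \eqref{h1}.

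\emph{Type II.} We first show that
\begin{equation}\label{h4}
\int_{B_{r'}\cap\{t>k'\}}g|q|\lesssim\cR.
\end{equation}
Let $s=\max\{-1,\min\{q/t,1\}\}$, so that $g|q|\le gqs+E$. By \eqref{typeII}, $|\inp{J\nu}{\X t}-q|\le t|\X\nu|$. Also $|\inp{J\nu}{\X q}|\le t|T\nu|$. Since $\X s=0$ where $|q|>t$, it follows that $|\inp{J\nu}{\X s}|\le1+|\X\nu|+|T\nu|$. Therefore
$$\int\eta\chi gqs\le\int\eta s\inp{J\nu}{\X G_\chi}+c\cR=-\int G_\chi\dvh(\eta sJ\nu)+c\cR\lesssim\cR,$$
which is \eqref{h4}. Let $k_1$ divide $(k,k')$ into two $\tau/2$-admissible pairs. Applying \eqref{h4} to $(k,k_1)$ and to the radii $(r+r')/2$ and $r$, we may replace its domain of integration by $\supp\eta\cap\{t>k_1\}$.

From now on let $\chi$ be attached to $(k_1,k')$. Put $t_0=e^{-1/\tau}$ and
$$Z=1-(1-\chi)(1-\psi),\qquad W(t)=1+\log^+\big(\min\{t,3\}/t_0\big).$$
Then $1\le W\lesssim1$. The function $ZW$ is non-decreasing in $t$, and $t\,\partial_t(ZW)\ge Z$ for $t_0<t<3$. Since $V=-t\ba\X t$, identity \eqref{id2} with $\zeta=\eta ZW$ gives
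\begin{equation}\label{h5}
\begin{aligned}
\int\eta Z\big(\cH+|\X t|_\ba^2\one_{\{t_0<t<3\}}\big)\lesssim{}&\frac1N\int_{B_r\cap\{t<3,\,|q|>N\}}|\X t|_\ba\,\cT^{1/2}\\
&+\int_{\supp\eta}Z\big(|V|+E^{1/2}\cT^{1/2}\big).
\end{aligned}
\end{equation}
By \eqref{typeII}, $\cH+|\X t|_\ba^2$ is comparable to $\cH+Fq^2$, and $|V|\le c(E^{1/2}\cH^{1/2}+g|q|)$. For $t\le t_0$, admissibility gives $Fq^2\le c\cH$. So the left side of \eqref{h5} controls $\int\eta Z(\cH+Fq^2\one_{\{t<3\}})$.

In the last integral of \eqref{h5}, the part over $\{t>k_1\}$ is $\lesssim\cR$ by \eqref{h4}. By \eqref{low}, everything else on the right side is $\lesssim N^{-1}\int_{B_r\cap\{|q|>N\}}(\cY+\cT)$. The remaining terms $E+g|q|$ of $\cY$ are estimated on $S(k',2N)$ by \eqref{h4} and \eqref{low}. As $Z=1$ on $S(k',2N)$, we obtain \eqref{h1}.

For \eqref{h2}, repeat the argument with $Z\equiv1$. The first term on the right of \eqref{h5} is then absent. We estimate $g|q|$ by $E^{1/2}\cY^{1/2}$ where $t<3$, and by \eqref{h4} elsewhere.
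\end{proof}

Combining the two lemmas gives a Caccioppoli inequality with a small loss in the exponent.

\begin{Lem}\label{lem:cacc}
If $\cE\le1$, then $\displaystyle\int_{B_{1/2}\cap\{t>k'\}}\cY\lesssim\cE^{1-\frac1{8Q}}$.
\end{Lem}

\begin{proof}
We may assume $\cE>0$. We have $\int_{B_1}E\le c$, and $\cT=0$ almost everywhere on $\{q=0\}$. So \eqref{v1} with $N=0$ and \eqref{h2}, used with an intermediate radius, give
$$\int_{B_{r'}}(\cY+\cT)\lesssim\Big(\int_{B_r}(\cY+\cT)\Big)^{1/2}.$$
By the absorption lemma, $\int_{B_{3/4}}(\cY+\cT)\lesssim1$. For $l\ge k$ and $N\ge N_0$ put
$$\Phi(r,l,N)=\int_{B_r\cap S(l,N)}\big(\cY+N^{-c_1}\cT\big)+\int_{B_r\cap\{|q|>N\}}\cT.$$
The error $\cR$ at level $l$ is at most $(N^{c_1}\cE\,\Phi(r,l,N))^{1/2}$.

Let $(l,l')$ be admissible. We apply \eqref{h1} to pass to an intermediate level and radius, and then Lemma \ref{lem:vert} with $2N$ in place of $N$. By Young's inequality,
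$$\Phi(r',l',2N)\lesssim N^{-\gamma}\Phi(r,l,N)+N^{c_1+3}\cE.$$
Fix an integer $m\ge8Q(c_1+3)/\gamma$, and divide both $(k,k')$ and $[1/2,3/4]$ into $m$ parts. After $m$ applications of the last inequality we get
$$\Phi(1/2,k',2^mN)\lesssim N^{-\gamma m}+N^{c_1+3}\cE.$$
It remains to choose $N=N_0\,\cE^{-1/(8Q(c_1+3))}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hom}}
We first show that, for $0<\cE\le\tau^c$,
\begin{equation}\label{gain}
\int_{B_{1/4}\cap\{t>k'\}}E\lesssim\cE^{1+\frac1{8Q}}.
\end{equation}
Divide $(k,k')$ into three $\tau/3$-admissible pairs by levels $k_1<k_2$, and let $\rho=\cE^{1/(2Q)}$. In $B_{1/2}$ the mollification $v_\rho$ satisfies $|\X v_\rho|\le k+c\rho^{-Q}\cE\le k_1$. The mean of $t$ over any ball in $B_1$ of radius at least $\rho$ is at most $c$. So \eqref{shift} and \eqref{dg} give $|v-v_\rho|\le c\sqrt\rho$ in $B_{1/2}$.

Let $\chi$ be attached to $(k_2,k')$, and let $\eta$ be a cut-off function between $B_{1/4}$ and $B_{1/2}$. Testing \eqref{hom} with $\eta\chi(v-v_\rho)$, we find
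$$\int\eta\chi\inp\sigma{p-\X v_\rho}\le c\sqrt\rho\int|\inp\sigma{\X(\eta\chi)}|\lesssim\cE^{\frac1{4Q}}\int_{B_{1/2}\cap\{t>k_2\}}\cY.$$
For type II we used $\inp\sigma{\X\chi}=-g^2(d\chi/dg)\dvh\nu$. In that case $c\inp\sigma{p-\X v_\rho}\ge\tau E$ on $\{t>k_2\}$, and \eqref{gain} follows from Lemma \ref{lem:cacc}.

For type I we have $\inp\sigma{p-\X v_\rho}\ge\tau^3E/c-c$ on $\{t>k_2\}$. This follows from Lemma \ref{lem:alg}(2) when $t$ exceeds a large constant $c(L)$, and from Lemma \ref{lem:alg}(1) otherwise. The extra term is harmless, because \eqref{sob} gives
$$\int\eta\chi\le c\,\cE^{1/Q}\int|\X(\eta\chi)|\lesssim\cE^{1/Q}\int_{B_{1/2}\cap\{t>k_2\}}\cY.$$
So \eqref{gain} holds for both types.

Now fix $x\in B_{1/2}$. Define levels by $l_0=k$ and $\mu(l_{j+1})-\mu(l_j)=2^{-j-1}\tau$. Let $\cE_j$ be the mean of $E\one_{\{t>l_j\}}$ over the ball of radius $4^{-j}/2$ about $x$. The equation is invariant under $v\mapsto s^{-1}v(x\,\delta_s\cdot)$. Hence \eqref{gain}, which is trivial when $\cE>\tau^c$, gives
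$$\cE_{j+1}\le(2^{j+1}/\tau)^c\,\cE_j^{1+\frac1{8Q}}.$$
If $\cE$ is less than a sufficiently high power of $\tau$, then $\cE_j\to0$. Since $l_j\le k'$ and $t$ is continuous, we conclude that $t(x)\le k'$.\qed

\section{$C^{1,\alpha}$-regularity of weak solutions}\label{sec:main}

\subsection{The perturbation argument}
Let $\A$ be of type I or II, no longer assumed regular, and let $(k,k')$ be $\tau$-admissible. A bounded $u\in HW^{1,1}(B_r)$ with $E(|\X u|)\in L^1(B_r)$ is called an \emph{$\om$-solution} in $B_r$ if $\dvh\sigma+b=0$ for some $\sigma$ and $b$ with
$$|\sigma-\A(\X u)|\le\om\big(1+g(|\X u|)\big),\qquad(\osc_{B_r}u)\fint_{B_r}|b|\le\om.$$
This notion is invariant under the rescaling used above. The next lemma converts smallness of measure into smallness of energy.

\begin{Lem}\label{lem:meas}
Let $u$ be an $\om$-solution in $B_1$ with $\int_{B_1}E(|\X u|)\le K$, and put $m=|B_1\cap\{|\X u|>k\}|$. Then
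$$\int_{B_{1/2}\cap\{|\X u|>k'\}}E(|\X u|)\le c(n,L,K)\,\tau^{-3}\big(m^{\frac1{2Q}}+\om\big).$$
\end{Lem}

\begin{proof}
We may assume that $\om\le1$ and that $m>0$ is small. Define $\rho$ by $|B_\rho|=2m$, and let $s=c\sqrt\rho$ be the bound in \eqref{shift}. For $h\in B_\rho$ put $u^h(x)=u(hx)$. Since $B_s(x)\subset B_{2s}(hx)$, for almost every $x\in B_{3/4}$ we have
$$|u^h(x)-u(x)|\le2^Q\big(D(x)+D(hx)\big),\quad\text{where }D(x)=\fint_{B_{2s}}|u(xy)-u(x)|\,dy.$$
We integrate $\X u$ along a geodesic from $x$ to $xy$. Jensen's inequality and the right invariance of the measure then give $\int_{B_{7/8}}G(D/2s)\le\int_{B_1}G(|\X u|)\le K$.

Let $\eta$ be a cut-off function between $B_{1/2}$ and $B_{3/4}$. We subtract the equations for $u^h$ and $u$ and test with $\eta(u^h-u)$. By \eqref{young} and the preceding bounds,
$$\int_{B_{1/2}}\cD(\X u,\X u^h)\le c(s+\om).$$
For each $x$, we have $|\X u(hx)|\le k$ for at least half of all $h\in B_\rho$. Averaging over $h$ and using Lemma \ref{lem:alg}(1) completes the proof.
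\end{proof}

The following lemma is proved in the Appendix.

\begin{Lem}\label{lem:app}
There are regular fields $\A_j=Df_j$ of the same type as $\A$, with structure functions $g_j$ and with $L$ replaced by $c(L)$, such that $\A_j\to\A$ locally uniformly. Every $\tau$-admissible pair for $\A$ is $\tau/2$-admissible for $\A_j$ when $j$ is large.
\end{Lem}

\begin{Prop}\label{prop:step}
There is $c_2=c_2(n,L)\ge1$ with the following property. If $u$ is an $\om$-solution in $B_1$ with $0<\om\le\tau^{c_2}$ and $\fint_{B_1}E(|\X u|)\one_{\{|\X u|>k\}}\le\tau^{c_2}$, then
$$\fint_{B_{1/16}}E(|\X u|)\one_{\{|\X u|>k'\}}\le c_2\,\tau^{-4}\om^{\frac1{2Q}}.$$
\end{Prop}

\begin{proof}
We have $\int_{B_1}E(|\X u|)\le c$. Subtracting a constant, we may assume $|u|\le\osc_{B_1}u$. Unmarked integrals in this proof are over $B_{1/2}$.

Let $u_j\to u$ be mollifications. After passing to a subsequence of the $f_j$, we have $|f_j-f|\le1/j$ on the range of $\X u_j$. Jensen's inequality then gives $\limsup\int f_j(\X u_j)\le\int f(\X u)$. Let $v_j$ minimise $\int f_j(\X\,\cdot)$ in $(1-\om)u_j+HW_0^{1,2}(B_{1/2})$. The factor $1-\om$ will compensate for the lack of a doubling condition. Then $|v_j|\le\osc_{B_1}u$ and $\int f_j(\X v_j)\le\int f_j(\X u_j)$.

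The convex functions $f_j$ converge locally uniformly to the superlinear function $f$, so the $\X v_j$ are equi-integrable. Along a subsequence, $v_j\rightharpoonup v$ in $HW^{1,1}(B_{1/2})$. For every measurable $U\subset B_{1/2}$,
\begin{equation}\label{lsc}
\int_Uf(\X v)\le\liminf\int_Uf_j(\X v_j).
\end{equation}
Indeed, integrate $f_j(\X v_j)\ge f_j(\X v)+\inp{\A_j(\X v)}{\X v_j-\X v}$ over $U\cap\{|\X v|\le M\}$, and let first $j$ and then $M$ tend to infinity.

In particular $\int G(|\X v|)\le c$, so we can test the equation for $u$ with $v-(1-\om)u$, extended by zero. By \eqref{young}, this gives $|\int\inp{\A(\X u)}{\X v-\X u}|\le c\om$. Hence
\begin{equation}\label{breg}
0\le\int\cB(\X u,\X v)\le\int f(\X v)-\int f(\X u)+c\om\le c\om.
\end{equation}
The equation for $v_j$, convexity, \eqref{lsc} and \eqref{breg} now yield, for large $j$,
\begin{align*}
\om\int\inp{\A_j(\X v_j)}{\X v_j}&=(1-\om)\int\inp{\A_j(\X v_j)}{\X u_j-\X v_j}\\
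&\le\int\big(f_j(\X u_j)-f_j(\X v_j)\big)\le c\om.
\end{align*}
Thus $\int E_j(|\X v_j|)\le c$. Here and below, $E_j$ and $\cB_j$ correspond to $\A_j$.

Let $U=B_{1/2}\cap\{|\X u|\le k\}$. By \eqref{lsc} on the complement of $U$ and by \eqref{breg}, $\limsup\int_Uf_j(\X v_j)\le\int_Uf(\X v)+c\om$. Since $\X u$ is bounded on $U$, it follows that
$$\limsup\int_U\cB_j(\X u,\X v_j)\le\int_U\cB(\X u,\X v)+c\om\le c\om.$$

Divide $(k,k')$ into five $\tau/5$-admissible pairs by levels $l_1<\dots<l_4$. By Lemma \ref{lem:alg}(1), for large $j$,
$$|\{|\X v_j|>l_1\}|\le|B_{1/2}\setminus U|+c\tau^{-4}\om\le c\tau^{c_2-4}.$$
If $c_2$ is large, Lemma \ref{lem:meas} shows that the energy of $v_j$ above the level $l_2$ in $B_{1/4}$ is small enough for Theorem \ref{thm:hom}. Thus $|\X v_j|\le l_3$ in $B_{1/8}$, and the same holds for $v$. Now \eqref{breg} and Lemma \ref{lem:alg}(1) give $|B_{1/8}\cap\{|\X u|>l_4\}|\le c\tau^{-4}\om$. We finish by applying Lemma \ref{lem:meas} to $u$ in $B_{1/8}$.
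\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
We may assume $L\ge2$, and in Theorem \ref{thm2} also $L\ge1/\delta$. In Theorem \ref{thm1}, the constants in Steps 1--3 depend only on the quantities listed in \eqref{lip}. In Theorem \ref{thm2} they may also depend on $g$, and in case (b) on the H\"older modulus of $u$. They never depend on the point $x_0$ or the index $i$ below.

\emph{Step 1: rescaling.} Let $r_*=\frac12\min\{1,\dist(\Om',\partial\Om)\}$, and fix a Lebesgue point $x_0\in\Om'$ of $\X u$. By \eqref{dg}, $\fint_{B_{r_*/2}(x_0)}E(|\X u|)\le E(k_0)$ for a constant $k_0\ge1$. Define $k_i$ by $E(k_i)=2^iE(k_0)$. Then $k_i\to\infty$, $k_{i+1}\le2k_i$ and $g(k_{i+1})\le2g(k_i)$.

Let $z_0=u(x_0)$, or $z_0=0$ in case (a). In Theorem \ref{thm2} we divide the equation by $a(x_0,z_0)$. For a given $i$, the field
$$\A(p)=\frac{A(x_0,z_0,k_ip)-A(x_0,z_0,0)}{g(k_i)}$$
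is of type I or II, with structure function $g(k_i\,\cdot)/g(k_i)$. Put
$$\cE(k,r)=\frac1{E(k_i)}\fint_{B_r(x_0)}E(|\X u|)\one_{\{|\X u|>k\}}.$$

We claim that there are $C$ and $\vartheta\in(0,1]$ with the following property. If $k\le k_{i+1}$, $2r\le r_*$ and $\cE(k,2r)\le1$, then $u(x_0\delta_r\cdot)/(k_ir)$ is a $Cr^\vartheta$-solution for $\A$ in $B_1$.

The condition on $\sigma$ follows from \eqref{str0}, since either $u$ is H\"older continuous or $A$ is independent of $z$. For the condition on $b$ we must show that
$$(\osc_{B_r(x_0)}u)\fint_{B_r(x_0)}|B(x,u,\X u)|\le Cr^\vartheta E(k_i).$$
If $u$ is H\"older continuous, this follows from $|B|\le C(1+E(|\X u|))$. In case (a) we have $|B|\le Ck_i^{-\alpha}(E(|\X u|)+E(k_i))$. Moreover, \eqref{dg} gives $\osc_{B_r(x_0)}u\le\min\{2M_0,Ck_ir\}\le C(k_ir)^\alpha$. This proves the claim.

\emph{Step 2: iteration.} Set
$$\kappa=\frac\vartheta{4Q(c_2+4)},\qquad\eps=\frac\kappa{4Q},\qquad r_j=32^{-j}\,2^{-i/(2Q)},\qquad\tau_j=r_j^\kappa.$$
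Suppose that $i\ge i_0$, where $i_0$ is a large constant, and that
\begin{equation}\label{good}
\mu(k_{i+1})-\mu(k_i)\ge2^{-\eps i}.
\end{equation}
Since $\sum_{j\ge0}\tau_j\le C2^{-2\eps i}\le2^{-\eps i}$, there are levels $k_i=l_0<l_1<\dots\le k_{i+1}$ with $\mu(l_{j+1})-\mu(l_j)=\tau_j$. The pairs $(l_j/k_i,l_{j+1}/k_i)$ are $\tau_j$-admissible for $\A$. For type II this uses \eqref{lieb} on $(0,1]$ and the inequality $\log k_i\le\log k_0+i\le1/\tau_j$.

We show by induction that $\cE(l_j,2r_j)\le2^{-Q}\tau_j^{c_2}$. For $j=0$ this follows from $\cE(l_0,2r_0)\le2^{-i}r_0^{-Q}=r_0^Q$. If it holds for $j$, then $\cE(l_j,r_j)\le\tau_j^{c_2}$. We also have $Cr_j^\vartheta\le\tau_j^{c_2}$. So Step 1 and Proposition \ref{prop:step} give
$$\cE(l_{j+1},2r_{j+1})\le C\tau_j^{-4}r_j^{\vartheta/(2Q)}=C\tau_j^{2c_2+4}\le2^{-Q}\tau_{j+1}^{c_2},$$
provided that $i_0$ is large. Letting $j\to\infty$, we obtain $|\X u(x_0)|\le k_{i+1}$.

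\emph{Step 3: choice of the level.} In both theorems $\mu(t)\to\infty$ as $t\to\infty$. In Theorem \ref{thm2} this is exactly \eqref{div}. Hence there is a first $i\ge i_0$ for which \eqref{good} holds, and it satisfies
$$\mu(k_i)\le\mu(k_{i_0})+\sum_{m\ge0}2^{-\eps m}.$$
This index does not depend on $x_0$, so $\X u$ is bounded in $\Om'$. In Theorem \ref{thm1} we have $\mu=\log$ and $k_{i_0}\le2^{i_0}k_0$, which proves \eqref{lip}.

\emph{Step 4: H\"older continuity of the gradient.} Condition \eqref{local} is assumed in the second part of Theorem \ref{thm1}, and is automatic in Theorem \ref{thm2}. In both cases, the eigenvalues of $D_pA$ are comparable to $g(|p|)/|p|$ on bounded sets of $p$. Choose $M\ge1$ such that $|\X u|\le M$ in a neighbourhood of $\overline{\Om'}$.

Let $\tilde g=g$ on $[0,1]$ and $\tilde g(t)=t^{g'(1)}$ for $t\ge1$. Then $\tilde g$ satisfies \eqref{lieb} for all $t>0$. Let $f(x,z,\cdot)$ be the potential of $A(x,z,\cdot)-A(x,z,0)$ that vanishes at $0$. Take smooth monotone functions $\chi_1$ and $\chi_2$, where $\chi_1$ drops from $1$ to $0$ on $[2M,3M]$ and $\chi_2$ rises from $0$ to $1$ on $[M,2M]$. Put
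$$\tilde A(x,z,p)=A(x,z,0)+D_p\big(\chi_1(|p|)f(x,z,p)\big)+K\chi_2(|p|)\,\tilde g(|p|)\frac p{|p|}.$$
Then $\tilde A=A$ for $|p|\le M$. For $K$ large, a constant multiple of $\tilde A$ satisfies the hypotheses of Theorem A with $\tilde g$.

The function $B(x,u,\X u)$ is bounded near $\overline{\Om'}$. It is therefore the horizontal divergence of a H\"older continuous field there, namely the horizontal gradient of its potential for the sub-Laplacian \cite{Fol}. We add this field to $\tilde A$ and apply Theorem A with $B=0$. This completes the proof.
\end{proof}

\subsection{A counterexample}
The graph of $g$ will alternate between very steep and very flat portions. The construction is in the spirit of staircase laminates \cite{Far}.

\begin{proof}[Proof of Theorem \ref{thm3}]
On functions of $(x_1,x_2)$ alone, $\X$ is the Euclidean gradient. So it suffices to work in $\R^2$. Write $\A(p)=g(|p|)p/|p|$. We start from $u=x_1$ and $g(t)=t$ on $[0,1]$, and we extend $g$ step by step as a $C^1$ function with $g'>0$.

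\emph{The basic move.} Suppose that $u$ is smooth, that $1/2\le|\nabla u|\le t$, and that $u=tx_1$ near the origin. On a rectangle $P=(-a,a)\times(-b,b)$ inside that neighbourhood, we add to $u$ the function
$$Ka\,\psi(x_1/a)\,\eta(x_2/b).$$
Here $\eta\in C_0^\infty(-1,1)$ is fixed, with $0\le\eta\le1$ and $\eta=1$ near $0$. The function $\psi\in C_0^\infty(-1,1)$ satisfies $\psi(s)=s$ near $0$ and $-\eps\le\psi'\le1$, where $0<\eps\le1/2$. We require that $K\le t$ and that $Ka^2/b^2$ is less than a small absolute constant.

The new function equals $(t+K)x_1$ near the origin. In $P$ we have $t-\eps K\le\partial_1u\le t+K\eta$ and $|\partial_2u|\le2K(a/b)|\eta'|$. Since $|\eta'|^2\le c(1-\eta)$, it follows that
$$t-\eps K\le|\nabla u|\le t+K\quad\text{in }P.$$
The unit vector $\nu=\nabla u/|\nabla u|$ has $|\nu_2|\le cKa/(bt)$. Hence the second derivatives of $u$ along $\nu$ and along $\nu^\perp$ are bounded by $c_\psi K/a$ and $c_\psi Ka/b^2$, respectively. If $g(s)\le3s$ and $g'(s)\le\Lambda$ on $[t-\eps K,t+K]$, we obtain
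\begin{equation}\label{move}
|\dv\A(\nabla u)|\le c_\psi K\big(\Lambda/a+a/b^2\big)\quad\text{in }P.
\end{equation}

\emph{The $j$-th cycle.} Suppose that we have reached the level $t=2^j$, with $2^j\le g(2^j)\le\frac32\,2^j$. We make three moves.

(i) Take $\eps=1/2$, fix a small $a$, and let $K=b^2$. Extend $g$ so that $g(t+K)=2^{j+1}$ and $g'\le3t/K$, which is possible for small $b$. As $b\to0$, the bound \eqref{move} stays bounded and $|P|\to0$.

(ii) Take $\eps=1/2$, fix $a=b$, and let $\Lambda$ be the maximum of $g'$ so far. For any extension with $g'\le\Lambda$, the bound \eqref{move} tends to $0$ with $K$. Fix a small value $K=K'$, and call the new level $t'$.

(iii) Take $K=2^{j+1}-t'$ and $\eps=K'/(2K)$, and fix $b$. Given a small $a$, choose the extension so that $g'\le\Lambda$ throughout and $g'\le a$ on $[t'-K'/2,2^{j+1}]$. As $a\to0$, the bound \eqref{move} stays bounded and $|P|\to0$.

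We can therefore arrange that, in each of the three moves,
$$\|\dv\A(\nabla u)\|_{L^{j+2}(P)}\le2^{-j},\qquad|P|\le16^{-j},\qquad Ka\le2^{-j}.$$
We can also arrange that $g$ increases by at most $1$ during (ii) and (iii). Then the next cycle can start, and $s/2\le g(s)\le3s$ for all $s$.

\emph{The limit.} The sum of all the added functions converges uniformly and in $W^{1,2}$. Before each move, $\dv\A(\nabla u)$ vanishes in $P$. Hence these divergences converge in every $L^s$ with $s<\infty$ to a compactly supported function $h$. The limit $u$ satisfies $\dv\A(\nabla u)=h$. Moreover, $|\nabla u|\ge2^{j-1}$ almost everywhere in the rectangles of the $j$-th cycle, so $\nabla u$ is unbounded near the origin. Finally, $h=-\dv A_0$, where $A_0$ is the gradient of a Newtonian potential and belongs to $C^{0,\alpha}$ for every $\alpha<1$.
\end{proof}

\subsection{Concluding Remarks}
\begin{enumerate}
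\item Condition \eqref{div} was used only to ensure that $g$ is unbounded and that \eqref{good} holds for some $i\ge i_0$. Hence Theorem \ref{thm2} remains true if $g$ is unbounded and $\int_1^\infty E(t)^\eps\,d\mu(t)=\infty$ for every $\eps>0$. We do not obtain a necessary and sufficient condition on $g$.

\item We do not know whether Theorem \ref{thm2} holds for non-radial fields, or when neither (a) nor (b) is assumed. By (b), the second question is one about the H\"older continuity of $u$ itself.

\item Lemma \ref{lem:vert} uses the fact that all commutators are multiples of one field $T$, with an invertible matrix $J$. The argument does not cover general Carnot groups.
\end{enumerate}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:app}]
For type II, let $m(t)=tg'(t)/g(t)$. Choose smooth functions $m_j\ge\frac12\min\{m,1\}$ that equal $1$ near $0$ and near $\infty$, and that converge to $m$ locally uniformly in $(0,\infty)$. Then $g_j(t)=\exp\int_1^tm_j(s)\,ds/s$ has the required properties.

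For type I, call the gradient of a convex function \emph{good} if it vanishes exactly at the origin and
$$|\A(p)|\le c|\A(p')|\ \text{ whenever }|p|\le|p'|,\qquad D\A(p)\ge\frac{|\A(p)|}{c|p|}I,$$
with $c=c(L)$. The given field is good. Conversely, a good field satisfies \eqref{str1} with the function $\max_{|p|\le t}|\A(p)|$ in place of $g$. By Lemma \ref{lem:alg}(2), a good field satisfies $c\inp{\A(p)}p\ge|\A(p)||p|$. So the sum of two good fields is good, with modulus comparable to the sum of their moduli.

Consider the Yosida approximation, defined by $\A^\eps(p)=\A(\xi)$ for $p=\xi+\eps\A(\xi)$. It is the gradient of a convex function, and $\A^\eps\to\A$ locally uniformly as $\eps\to0$. Since $|\xi|\le|p|$ and $\eps|\A(\xi)|\le|p|$, we have
$$\frac{|\A^\eps(p)|}{c|p|}I\le D\A^\eps(p)=\big(D\A(\xi)^{-1}+\eps I\big)^{-1}\le\eps^{-1}I.$$
Also, $|p|-|\xi|$ is comparable to $\eps|\A(\xi)|$. If $|p|\le|p'|$, then either $|\xi|\le|\xi'|$ or $|p|-|\xi|\le|p'|-|\xi'|$. In both cases $|\A(\xi)|\le c|\A(\xi')|$. Thus $\A^\eps$ is good, and so is
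$$\tilde\A(p)=\A^\eps(p)+\eps p+\eps^{-1}\big(1+\eps^{-8}|p|^2\big)^{-1/4}p.$$
The added terms have modulus at most $\eps(|p|+|p|^{1/2})$. We have $\eps I\le D\tilde\A\le3\eps^{-1}I$, and $D\tilde\A\ge(c\eps)^{-1}I$ for $|p|\le2\eps^4$.

Finally, mollify $\tilde\A$ at scale $\eps^7$ and subtract the value at the origin. For small $\eps$ the result is regular and good. Indeed, for $|p|\le\eps^4$ its derivative is comparable to $\eps^{-1}I$. For $|p|\ge\eps^4$, the change is at most $c\eps^6$, whereas $|\tilde\A(p)|\ge\eps^5$. Taking $\eps\to0$ along a sequence gives the fields $\A_j$, with
$$g_j(t)=\max_{|p|\le t}|\A_j(p)|\Big/\max_{|p|\le1}|\A_j(p)|.$$
For large $j$ the denominator is comparable to $1$, and $g_j(k')\le c(L)$ whenever $g(k')\le L$. This completes the proof.
\end{proof}

\end{document}
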